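\documentclass[pre,onecolumn,amsmath,amssymb]{revtex4}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\En}{\mathcal{E}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}

\begin{document}
\title{Recovery bounds for oil displacement in a disordered porous medium under a temperature gradient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive bounds on the fraction $R$ of oil recovered at breakthrough when an inviscid fluid invades a disordered pore network of size $L$. The oil viscosity is $\exp(B/T)$, and the temperature varies linearly along the flow. Simulations of this model have been fitted by $R\propto L^{-0.2}$ for all gradients. We prove that a strong gradient changes this exponent. Let $\xi$ be the length over which the viscosity changes by a factor $e$. For hot injection and independent permeabilities of any bounded contrast, $R$ is at least of order $\xi^{-1/2}$, up to a factor $\ln^3L$ that disappears when $\xi$ exceeds a power of $\ln L$. At fixed $\xi$ the size exponent is therefore zero. For very steep cold injection, a single path is invaded and the exponent is one. The benefit of heating depends on how the permeabilities are arranged: in a herringbone medium, heating lowers the recovery by a power of the system size. The vanishing of the exponent under hot injection is also proved in three dimensions.
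\end{abstract}

\maketitle

\section{Introduction}

Heavy oil is often produced by injecting steam or hot water, because its viscosity falls rapidly with temperature. Even heated oil is usually far more viscous than the injected fluid. The displacement then forms fingers, which reach the producing well while much of the oil is still in place. A basic question is how much recovery a temperature gradient can secure under these conditions.

Oliveira, Andrade and Herrmann \cite{OAH} studied this question by adding a temperature-dependent viscosity to the network model of Aker {\it et al.} \cite{Aker}. For an inviscid invader, their simulations were fitted by
\begin{equation}
R(\%)=\frac{a+bB\tanh\Delta T}{L^{\alpha}},\qquad \alpha\approx0.2,
\label{fit}
\end{equation}
where $\Delta T$ is the inlet temperature minus the outlet temperature. This law is empirical. It cannot hold in general, since multiplying $B$ and all temperatures by a common factor changes Eq.~(\ref{fit}) but leaves the model unchanged.

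Rigorous results are available for related problems. At the continuum level, Otto \cite{Otto} bounded the growth of the mixing zone by the mobility ratio, which is infinite here. At the pore level, fingering resembles diffusion-limited aggregation (DLA) \cite{Paterson}, and simulations show that a drift makes DLA compact on large scales \cite{Meakin}. Kesten \cite{Kesten} proved that planar DLA on a uniform lattice has dimension at least $3/2$, the analogue of $\alpha\le1/2$. Losev and Smirnov \cite{LS} obtained that bound from capacity increments, following Halsey \cite{Halsey}. These proofs involve neither a gradient nor quenched disorder. Separately, the flow of oil before invasion corresponds to a biased random walk among random conductances, whose steady states were studied by Gantert, Guo and Nagel \cite{GGN}. For walks with independent transition probabilities at each site, a class that excludes conductance networks, moment and tail bounds on the steady density were obtained in Refs.~\cite{BCR,Peretz}.

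Here we bound the recovery in the inviscid model of Ref.~\cite{OAH} itself, with its quenched disorder and deterministic dynamics. The main obstacle is that a hot gradient lets the permeability field gather the flow into narrow channels. We show that this can ruin the recovery in an ordered medium, and that with independent permeabilities it costs at most a logarithmic factor. To our knowledge, no recovery bounds have previously been proved for this model.

\section{Model Formulation}

The medium is a square lattice tilted by $45^\circ$ and periodic across the flow. Its nodes are $(j,y)$, with $0\le j\le L$, $y\in\mathbb Z_{2W}$ and $y\equiv j \pmod 2$, where $W,L\ge2$. Layer $j$ thus has $W$ nodes. The inlet $j=0$ and the outlet $j=L$ are called the faces, and the other nodes are interior. The $2W$ links of level $j$ join $(j-1,y)$ to $(j,y\pm1)$. Following the direction $y\to y+1$ from each inlet node gives $W$ disjoint {\it lines} that cover all nodes.

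Each link $e$ has unit volume and a permeability $k_e\in[1/K,1]$. When full of oil, a link of level $j$ has conductance
\begin{equation}
\sigma_e=\frac{k_e}{\mu_j},\qquad \mu_j=e^{B/T_j},\qquad T_j=T_{\rm in}-\Delta T\,\frac{j-1/2}{L},
\end{equation}
where $\Delta T=T_{\rm in}-T_{\rm out}$ and $1/\Theta\le T_{\rm in}/T_{\rm out}\le\Theta$. In Ref.~\cite{OAH}, $K=10^5$, $\Theta=5$ and $W=L$. The letters $c,C,\delta$ denote positive constants that depend only on $K$ and $\Theta$; $c$ and $C$ may change from line to line.

An inviscid fluid is injected at unit total rate. Let $u(v)$ be the inlet pressure minus the pressure at node $v$. Then $u=0$ at invaded nodes, which initially are the inlet nodes, and $u=P(t)$ on the outlet. A link from an invaded node to a non-invaded node $v$ is {\it active}. By Darcy's law and the linear mixing rule, its saturation obeys
\begin{equation}
\frac{dS_e}{dt}=\frac{\sigma_e\,u(v)}{1-S_e}.
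\label{dyn}
\end{equation}
Mass is conserved at the nodes, and $v$ is invaded when one of its active links fills. Oil left between two invaded nodes is trapped. If the outlet is first reached at time $t_b$, the recovered fraction is $R=t_b/(2WL)\le1$. Tracing the filled links back from the outlet gives a self-avoiding path from the inlet, the {\it backbone}, whose links fill one after another.

The gradient is measured by
\begin{equation}
\beta=B\left(\frac1{T_{\rm out}}-\frac1{T_{\rm in}}\right),\qquad\text{so that}\qquad
\ln\frac{\mu_{j+1}}{\mu_j}=\frac{\beta}{L}\,\frac{T_{\rm in}T_{\rm out}}{T_jT_{j+1}}.
\label{slope}
\end{equation}
The last fraction lies in $[1/\Theta,\Theta]$. For hot injection, $\Delta T>0$, we define the thermal length $\xi=\max(1,L/\beta)$. Then
\begin{equation}
\mu_i\le\mu_je^{-(j-i)/(\Theta\xi)}\ \ (i\le j),\qquad
\sum_{i\le j}\mu_i\le C\xi\mu_j,\qquad
\mu_i\le C\mu_j\ \ (|i-j|<\xi).
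\label{profile}
\end{equation}

The remaining notation refers to the oil-filled network. For $e=xx'$ put $\nabla_ef=f(x)-f(x')$, and let
\[
\En(f,h)=\sum_e\sigma_e\nabla_ef\,\nabla_eh,\qquad
\mathcal Lf(v)=\sum_w\sigma_{vw}[f(v)-f(w)],\qquad \pi(v)=\sum_w\sigma_{vw}.
\]
We write $\En(f)=\En(f,f)$ and call $f$ harmonic where $\mathcal Lf=0$. For $\Delta T\ge0$, $\pi(v)\le4/\mu_j$ in layer $j$. The Green function $G(v,\cdot)$ vanishes on the faces and satisfies $\En(G(v,\cdot),f)=f(v)$ for every $f$ that vanishes there. Expanding link by link gives
\begin{equation}
\En(\eta f)=\En(f,\eta^2f)+\sum_{e=xx'}\sigma_ef(x)f(x')(\nabla_e\eta)^2.
\label{product}
\end{equation}
We use the maximum principle, the Dirichlet and Thomson principles, Rayleigh monotonicity, and the fact that no link carries more than the total current \cite{LP}.

Invasion only lowers the resistance, so Thomson's principle with a uniform trial flow gives
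\begin{equation}
P(t)\le P_*:=\frac{K}{2W}\sum_{j=1}^L\mu_j.
\end{equation}
For a set $A$ of nodes outside the outlet, let $U^A$ equal $0$ on $A$ and the inlet, equal $P_*$ on the outlet, and be harmonic elsewhere. Put $U=U^\emptyset$ and $q_e=\sigma_e\nabla_eU$. If $A$ consists of layers $0,\dots,i$, shorting every layer shows that the total current $I_i$ of $U^A$ obeys
\begin{equation}
I_i\le K\sum_{l=1}^L\mu_l\Big/\sum_{l>i}\mu_l.
\label{current}
\end{equation}
In particular, the total current of $U$ is $I_0\le K$.

\section{Results}

Our main result concerns hot injection into a random medium.

\begin{theorem}
Let the $k_e$ be independent and identically distributed (i.i.d.), with any law on $[1/K,1]$. If $\Delta T>0$ and $\xi\le\min(W,L)$, then with probability at least $1-1/(WL)$,
\begin{equation}
R\ \ge\ \frac{c\,\xi^{-1/2}}{1+\xi^{-\delta}\ln^3(WL)}.
\label{main}
\end{equation}
\end{theorem}

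Take $W=L$ and write $R=L^{-\alpha}$. At a fixed viscosity gradient, that is, at fixed $\xi$, Eq.~(\ref{main}) gives $\alpha\to0$ however weak that gradient is. If $\beta=L^\gamma$ with $0\le\gamma\le1$, it gives $\alpha\le(1-\gamma)/2+o(1)$. This is below the Kesten value $1/2$ for every $\gamma>0$, and below the fitted value $0.2$ for $\gamma>0.6$. If instead $B$ and both temperatures are fixed, with $\beta\ge1$, then for large $L$
\begin{equation}
R\ \ge\ c\left(\frac{B\,\Delta T}{T_{\rm in}T_{\rm out}\,L}\right)^{1/2}.
\label{fixed}
\end{equation}

A steep gradient of the opposite sign gives the lowest possible order of recovery.

\begin{theorem}
Let the $k_e$ be i.i.d.\ with a density bounded by $D$. There is a constant $C'=C'(K,\Theta,D)$ such that, if $\beta\le-C'L\ln(WL)$, then with probability at least $1-1/(WL)$ exactly one node is invaded in each layer $j\ge1$, and
\[
\frac1{2W}\le R\le\frac1L+\frac{3}{2W}.
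\]
\end{theorem}

Theorem 1 places no upper limit on $\beta$. In this steep regime, and with $W=L$, exchanging $T_{\rm in}$ and $T_{\rm out}$ therefore switches $\alpha$ between $1$ and $0$. The third result shows that the assumption of independence in Theorem 1 cannot simply be dropped.

\begin{theorem}
(a) If $\Delta T=0$, then $R\ge cW^{-1/2}$ for every permeability field. (b) For each $K>1$ there is a field with values in $\{1/K,1\}$ such that, whenever $\Delta T>0$,
\[
R\le C\xi\left(\frac{\ln(WL)}{W}+\frac WL\right).
\]
\end{theorem}

For $L=W^2$ and fixed $\xi$, heating this medium reduces $R$ from at least order $W^{-1/2}$ to at most order $W^{-1}\ln W$. The same two permeabilities, placed independently at random, give at least order $\ln^{-3}W$.

\medskip\noindent{\it Speed of the leading finger.}
We first reduce the dynamics to the static field $U$. Part (b) below adapts the capacity argument of Refs.~\cite{Halsey,LS}.

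\begin{lemma}
(a) If $A$ is a set of invaded nodes, the flow in an active link into an interior node $v$ is at most $\pi(v)U^A(v)$.

(b) Let $v_0,\dots,v_n$ be consecutive backbone nodes outside the outlet, joined by links $e_1,\dots,e_n$, and put $m=\max_{i\ge1}\pi(v_i)^2/\sigma_{e_i}$. Let $f$ vanish on these nodes and the inlet, and equal $P_*$ on the outlet. Then filling $e_1,\dots,e_n$ takes a time at least
\[
n^{3/2}\{m[\En(f)-\En(U)]\}^{-1/2}.
\]
\end{lemma}

\begin{proof}
(a) We have $u\ge0$. An active link has conductance at least $\sigma_e$ and has $u=0$ at its invaded end. Hence $\mathcal Lu\le0$ at all interior nodes, and the maximum principle gives $u\le U^A$. The flow entering $v$ by its active links equals the net flow leaving by its other links. This is at most $\sum_w\sigma_{vw}u(w)\le\sum_w\sigma_{vw}U^A(w)=\pi(v)U^A(v)$.

(b) Put $A_i=\{v_0,\dots,v_{i-1}\}$ and $U_i=U^{A_i}(v_i)$. The difference $U^{A_i}-U^{A_{i+1}}$ vanishes on $A_i$ and the faces, so it is $\En$-orthogonal to $U^{A_i}$. It changes by $U_i$ across $e_i$. Therefore
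\[
\En(U^{A_{i+1}})-\En(U^{A_i})=\En(U^{A_i}-U^{A_{i+1}})\ge\sigma_{e_i}U_i^2.
\]
Summing and using the Dirichlet principle gives $\sum_i\sigma_{e_i}U_i^2\le\En(f)-\En(U)$. By (a), filling $e_i$ takes at least $1/x_i$, where $x_i=\pi(v_i)U_i$. H\"older's inequality, $\sum_i1/x_i\ge n^{3/2}(\sum_ix_i^2)^{-1/2}$, completes the proof.
\end{proof}

The lemma also holds if the flows are frozen between successive invasions, as in the numerical scheme of Ref.~\cite{OAH}. Theorems 1 and 3 therefore apply to that scheme too.

\medskip\noindent{\it The static flow in a random medium.}
The next three lemmas assume the hypotheses of Theorem 1. We put $\lambda=1+\ln\xi$ and write $d$ for the graph distance. The first estimate holds for every permeability field and uses Agmon's exponential weights \cite{Agmon}.

\begin{lemma}
There is $s=c/\xi$ such that, for interior nodes $v,w$ in layers $j,i$,
\[
G(v,w)\le C\lambda\sqrt{\mu_j\mu_i}\;e^{-s\,d(v,w)}.
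\]
\end{lemma}

\begin{proof}
Send a unit flow from $v$ to the inlet by averaging over directed paths whose left and right steps are draws from a P\'olya urn. On the unrolled lattice, the position after $n$ steps is uniform on $n+1$ nodes. Each link at step $n$ thus carries at most $1/n+1/W$, and these flows sum to one. Thomson's principle, Eq.~(\ref{profile}) and $\xi\le W$ give
\begin{equation}
G(v,v)\le K\sum_{n=1}^{j}\mu_{j-n+1}\left(\frac1n+\frac1W\right)\le C\lambda\mu_j.
\label{diag}
\end{equation}

Next let $f$ vanish on the faces. Along a line $x_0,\dots,x_L$,
\[
\frac{f(x_j)}{\sqrt{\mu_j}}=\sum_{i\le j}\sqrt{\frac{\mu_i}{\mu_j}}\;\frac{f(x_i)-f(x_{i-1})}{\sqrt{\mu_i}}.
\]
The kernel is at most $e^{-(j-i)/(2\Theta\xi)}$. Young's convolution inequality, summed over the lines, gives $\sum_x\pi(x)f(x)^2\le C\xi^2\En(f)$.

Now take $h=G(v,\cdot)$ and $\eta=e^{s\,d(v,\cdot)}$, with $s\le1$. Since $(\nabla_e\eta)^2\le2s^2\eta(x)\eta(x')$, Eq.~(\ref{product}) yields
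\[
\En(\eta h)\le G(v,v)+s^2\sum_x\pi(x)\eta(x)^2h(x)^2\le G(v,v)+Cs^2\xi^2\En(\eta h).
\]
For $s=c/\xi$ with $c$ small, $\En(\eta h)\le2G(v,v)$. The Cauchy--Schwarz inequality gives $[\eta(w)h(w)]^2\le G(w,w)\En(\eta h)$, and Eq.~(\ref{diag}) completes the proof.
\end{proof}

Let $\F_j$ be the $\sigma$-field generated by the permeabilities of levels $1,\dots,j$. The key observation is that no arrangement of these links can make the flow at level $j$ large once the downstream links are averaged over.

\begin{lemma}
For a link $e$ of level $j$, $\ \E\big[\,|q_e|\bigm|\F_j\big]\le\Lambda:=C\lambda\,\xi^{1-2\delta}/W$.
\end{lemma}

\begin{proof}
Let $x$ be the end of $e$ in layer $j$. If $\xi<32$, let $N_e$ consist of the two ends of $e$. Otherwise let $N_e$ be the ball of radius $\rho=\lfloor\xi/16\rfloor$ about $x$. We claim that
\begin{equation}
|q_e|\le C\xi^{-2\delta}\mu_j^{-1}\max_{N_e}U.
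\label{holder}
\end{equation}
This is immediate for $\xi<32$. For $\xi\ge32$ we use the discrete De Giorgi--Nash--Moser estimate \cite{Delmotte}: if $f$ is harmonic inside a ball of radius $\rho$ in $\mathbb Z^2$, then $|\nabla_ef|\le C\rho^{-2\delta}\max|f|$ on the links at its center. Here the maximum is over the ball, and $C$ and $\delta>0$ depend only on the ratio of the largest to the smallest conductance in it. That ratio is bounded by Eq.~(\ref{profile}). The ball meets at most one face. If it meets the inlet, extend $U$ by odd reflection. If it meets the outlet, do the same with $U-P_*$, and note that then $|U-P_*|\le P_*=\max_{N_e}U$. This proves Eq.~(\ref{holder}).

Let $i$ be the highest layer that meets $N_e$, so that $j\le i\le j+\xi/16$. If $L-i<\xi/2$, then $U\le P_*\le C\xi\mu_j/W$ and the lemma follows.

Otherwise let $V=U^A$, where $A$ consists of layers $0,\dots,i$. For $z$ in layer $i$, put $\nu(z)=-\mathcal LV(z)\ge0$. The function $V+\sum_z\nu(z)G(z,\cdot)$ is harmonic in the interior and has the boundary values of $U$, so it equals $U$. As $V=0$ on $N_e$, Lemma 2 gives
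\begin{equation}
\max_{N_e}U\le C\lambda\mu_j\sum_z\nu(z)\,e^{-s\,d(z,x)}.
\label{sweep}
\end{equation}
By Eqs.~(\ref{profile}) and (\ref{current}), $\sum_z\nu(z)=I_i\le K[1+C\xi/(L-i)]\le C$. The currents $\nu$ depend only on levels above $i$, so they are independent of $\F_j$. Their law is invariant under lateral shifts. Hence $\E[\nu(z)|\F_j]\le C/W$. Since $\sum_ze^{-s\,d(z,x)}\le C\xi$, Eqs.~(\ref{holder}) and (\ref{sweep}) prove the lemma.
\end{proof}

\begin{lemma}
For an interior node $v$ in layer $j$, put $g(v)=WU(v)/(\xi\mu_j)$. For all $p\ge2$,
\[
\|g(v)\|_p:=\big(\E\,g(v)^p\big)^{1/p}\le C\,(1+p^3\xi^{-\delta}).
\]
\end{lemma}

\begin{proof}
Write $Z=U(v)$, $g=g(v)$ and $h=G(v,\cdot)$. As in quantitative homogenization \cite{GO}, we start from the sensitivity of $Z$ to one link. Replacing $\sigma_e$ by $\sigma_e'\in[\sigma_e/K,K\sigma_e]$ is a rank-one perturbation, and it changes $Z$ to
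\[
Z'=Z-\frac{(\sigma'_e-\sigma_e)\,\nabla_eU\,\nabla_eh}{1+(\sigma'_e-\sigma_e)\,r_e}.
\]
Here $r_e\in[0,1/\sigma_e]$ is the effective resistance across $e$ with both faces grounded. Thus $|Z'-Z|\le K|q_e||\nabla_eh|$.

Reveal the permeabilities one at a time, in order of increasing level. Let $\F_e$ be generated by those revealed up to and including $e$, so that $\F_e\subset\F_l$ if $e$ has level $l$. Then $Z-\E Z=\sum_eD_e$, with martingale differences $D_e=\E[Z-Z'|\F_e]$, where $Z'$ is computed with an independent copy of $k_e$. The conditional Cauchy--Schwarz inequality and Lemma 3 give
\[
D_e^2\le K^2\Lambda\,\E[a_e|\F_e],\qquad a_e=|q_e|(\nabla_eh)^2.
\]
Since $U\ge0$, the sum of the $a_e$ is controlled by an exact identity:
\begin{equation}
\sum_ea_e\le\sum_{e=xx'}\sigma_e[U(x)+U(x')](\nabla_eh)^2=2\En(h,Uh)-\En(U,h^2)=2Z\,G(v,v).
\label{sumrule}
\end{equation}
The first equality holds link by link. The second holds because $Uh$ and $h^2$ vanish on the faces and $U$ is harmonic in the interior.

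We now use two martingale inequalities, valid for $p\ge2$. Burkholder's inequality \cite{Burkholder} states that $\|\sum D_e\|_p^2\le(p-1)^2\|\sum D_e^2\|_{p/2}$. The dual Doob inequality \cite{Garsia} states that $\|\sum\E[a_e|\F_e]\|_{p/2}\le(p/2)\|\sum a_e\|_{p/2}$ for any $a_e\ge0$. With Eqs.~(\ref{diag}) and (\ref{sumrule}), they give $\|Z-\E Z\|_p^2\le Cp^3\Lambda\lambda\mu_j\|Z\|_p$. Since $\lambda^2\le C\xi^\delta$,
\begin{equation}
\|g-\E g\|_p^2\le Cp^3\xi^{-\delta}\|g\|_p.
\label{selfbound}
\end{equation}

It remains to bound a median of $g$. For $z>0$ let $f=\min(U,z)$. Then $\En(f)\le\En(U,f)\le zI_0\le Kz$. The Cauchy--Schwarz inequality along each line gives
\[
\sum_{x\in\text{layer }j}f(x)^2\le K\Big(\sum_{i\le j}\mu_i\Big)\En(f)\le C\xi\mu_jz.
\]
So at most $C\xi\mu_j/z$ nodes of layer $j$ have $U\ge z$. By lateral invariance, $\Pr(g\ge x)\le C/x$ for all $x>0$, and every median of $g$ is at most $C$. The mean exceeds a median by at most $2\|g-\E g\|_1$. Hence $\|g\|_p\le C+3\|g-\E g\|_p$. Inserting Eq.~(\ref{selfbound}) and solving for the finite quantity $\|g\|_p$ proves the lemma.
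\end{proof}

\begin{proof}[Proof of Theorem 1]
Take $p=2\ln(WL)$ in Lemma 4. Markov's inequality gives $\Pr(g>e\|g\|_p)\le(WL)^{-2}$ at each interior node. With probability at least $1-1/(WL)$, therefore,
\[
M:=\max_vg(v)\le C[1+\xi^{-\delta}\ln^3(WL)].
\]
It suffices to show that $R\ge c\,\xi^{-1/2}/M$.

If $\xi<32$, Lemma 1(a) with $A=\emptyset$ shows that each backbone link into an interior node takes at least $W/(4M\xi)$ to fill. There are at least $L-1$ such links, so $R\ge c/M$.

If $\xi\ge32$, put $\rho=\lfloor\xi/16\rfloor\le L/16$. Consider the multiples $j$ of $4\rho$ in $[4\rho,L-4\rho]$, of which there are at least $L/(8\rho)$. For each, take the first backbone node $v_0$ in layer $j$ and the next $\rho$ backbone nodes. These segments are disjoint. Let $\eta$ equal $1$ within distance $\rho$ of $v_0$, equal $0$ from distance $2\rho$ on, and be linear in the distance between. Apply Lemma 1(b) with $f=(1-\eta)U$. Since $\eta$ vanishes on the faces, Eqs.~(\ref{product}) and (\ref{profile}) give
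\[
\En(f)-\En(U)=\En(\eta U)=\sum_{e=xx'}\sigma_eU(x)U(x')(\nabla_e\eta)^2\le C\mu_j\left(\frac{M\xi}{W}\right)^2,
\]
because at most $C\rho^2$ links contribute and $|\nabla_e\eta|\le1/\rho$. Also $m\le C/\mu_j$. Each segment thus takes a time at least $c\rho^{3/2}W/(M\xi)$. Adding the segments gives $t_b\ge cWL\,\xi^{-1/2}/M$.
\end{proof}

\medskip\noindent{\it Cold injection.}
When the viscosity falls steeply along the flow, the invader always takes the most permeable link ahead.

\begin{proof}[Proof of Theorem 2]
Put $\omega=1/[4D(WL)^3]$. With probability at least $1-1/(WL)$, any two permeabilities differ by at least $\omega$, and hence so do their inverses. By Eq.~(\ref{slope}), a large enough $C'$ ensures that $\mu_{j+1}<\omega\mu_j/(6KWL^3)$ for all $j$, where we set $\mu_{L+1}=0$.

Use the clock $d\tau=P(t)\,dt$. Equation~(\ref{dyn}) becomes
\[
\sigma_e^{-1}(1-S_e)\,dS_e=d\tau-[P-u(v)]\,dt.
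\]
If $v$ is in layer $j$, adding the pressure drops along its line to the outlet gives $0\le P-u(v)\le KL\mu_{j+1}$. Also $t_b\le2WL$. An active link therefore needs a $\tau$-time of at least $1/(2\sigma_e)$ to fill. Unless breakthrough comes first, its end $v$ is invaded within $1/(2\sigma_e)+2KWL^2\mu_{j+1}$.

Let $e_1$ be the most permeable link of level $1$. Let $w_j$ be the end of $e_j$ in layer $j$, and let $e_{j+1}$ be the more permeable forward link at $w_j$. Let $w_0$ stand for the whole inlet. By the upper bound above, once $w_{j-1}$ is invaded, breakthrough follows within a $\tau$-time
\[
\frac1{2\sigma_{e_j}}+3KWL^3\mu_{j+1}<\frac1{2\sigma_{e_j}}+\frac{\omega\mu_j}{2}.
\]
Any other link $e$ activated at $w_{j-1}$ has $1/\sigma_e\ge1/\sigma_{e_j}+\omega\mu_j$. At level $j$ this follows from the choice of $e_j$, and at level $j-1$ from $\mu_{j-1}\ge(K+1)\mu_j$. Such a link cannot fill before breakthrough. By induction, only $e_1,\dots,e_L$ fill. The invader enters only the $2W$ links of level $1$ and at most three further links at each $w_j$. Hence $L\le t_b\le2W+3L$.
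\end{proof}

\medskip\noindent{\it A medium in which heating is harmful.}
Let $|y|\le W$ be the periodic distance from the axis $y=0$. The herringbone medium has $k_e=1$ on links along which $|y|$ increases with $j$, and $k_e=1/K$ on all others.

\begin{proof}[Proof of Theorem 3]
(a) Here $\mu_j=\mu$. Apply Lemma 1(b) to the first $n=\lfloor L/2\rfloor$ backbone links, with $f=P_*(j-n)_+/(L-n)$. We have $\En(f)\le C\mu L/W$ and $m\le C/\mu$, so $t_b\ge cL\sqrt W$.

(b) Take the herringbone medium. We may assume $\xi\le W$, since $R\le1$. At an interior node with $0<|y|<W$, the conductance toward the axis exceeds the conductance away from it by
\[
\pi(v)\,\frac{K-1}{K+1}\,\frac{\mu_{j+1}-\mu_j}{\mu_{j+1}+\mu_j}\ge2\kappa\,\pi(v),\qquad \kappa=\frac c\xi\le\frac12.
\]
The conductance-weighted mean of $e^{\kappa|y|}$ over the neighbors is therefore at most $\cosh\kappa-2\kappa\sinh\kappa\le1-\kappa^2$ times its value at the node. At $|y|=W$ the factor is $e^{-\kappa}\le1-\kappa^2$.

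Put $j_0=L-1-2W/\kappa$. Let $f=\exp[\kappa|y|-\kappa^2(j-j_0)_+/2]$ in the interior and $f=0$ on the faces. Since $(1-\kappa^2)e^{\kappa^2/2}\le1-\kappa^2/4$, we have $\mathcal Lf\ge\kappa^2\pi f/4$ at interior nodes off the axis. On the axis, $\mathcal Lf\ge-2\pi$. Because $\En(U,f)=0$ and $f\le1$ on layer $L-1$,
\[
\sum_{v\ \rm interior}U(v)\,\mathcal Lf(v)\le\frac{2WP_*}{\mu_L}\le C\xi.
\]
Every link has $|q_e|\le K$, so summing the drops along a line gives $\pi U\le C\xi$ at every interior node. Using this for the fewer than $L$ nodes on the axis, we obtain $\sum\pi Uf\le C\xi^3L$. In particular,
\[
\pi(v)U(v)\le C\xi^3L\,e^{-\kappa|y|}\qquad(j\le j_0).
\]
By Lemma 1(a), $v$ can be invaded only if $2WL\,\pi(v)U(v)\ge1$. Every invaded interior node thus has $|y|\le C\xi\ln(WL)$ or $j>j_0$. Counting the links at these nodes and at the inlet gives $t_b\le C\xi[L\ln(WL)+W^2]$.
\end{proof}

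\medskip\noindent{\it Three dimensions.}
Finally, consider a cubic lattice with $N=W^2$ nodes per layer, periodic in both lateral directions. The lines are now parallel to the flow. A link inside layer $j$ is assigned level $j$, and its viscosity lies between $\mu_j$ and $\mu_{j+1}$. For i.i.d.\ permeabilities and any $\Delta T>0$, with probability at least $1-1/(WL)$,
\begin{equation}
R\ge c\,\xi^{-4}\ln^{-3}(WL).
\label{threeD}
\end{equation}

To prove this, replace $2W$ by $N$ in $P_*$. Equation~(\ref{current}) and Lemma 1 are unchanged, and $\pi(v)\le6/\mu_j$. The resistance of a single line gives $G(v,v)\le C\xi\mu_j$, so Lemma 2 holds with $\lambda=\xi$. In Lemma 3, take $N_e$ to be the two ends of $e$ and use only $|q_e|\le\mu_j^{-1}\max_{N_e}U$. The sum of $e^{-s\,d(z,x)}$ over a layer is now at most $C\xi^2$, so $\Lambda=C\xi^3/N$. The proof of Lemma 4 then bounds a median of $U(v)$ by $C\xi\mu_j/N$ and gives $\|U(v)\|_p\le Cp^3\xi^4\mu_j/N$. With $p=3\ln(WL)$, a union bound yields $\pi U\le C\xi^4\ln^3(WL)/N$ at all interior nodes, with the stated probability. Lemma 1(a) along the backbone now proves Eq.~(\ref{threeD}), since the total volume is at most $3NL$.

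\section{Conclusions}

We have shown that, at infinite viscosity ratio, a temperature gradient can change the size exponent of the recovery as well as its prefactor. In a random network, hot injection at any fixed viscosity gradient gives $\alpha=0$ in two and three dimensions. In two dimensions, very steep cold injection gives $\alpha=1$. The gradient enters these results through $\beta=B\Delta T/(T_{\rm in}T_{\rm out})$, which respects the scaling symmetry of the model. Heating is not beneficial in every medium, since a herringbone field of arbitrarily weak contrast reverses its effect in a sufficiently large, long sample.

Several questions remain open. With $B$ and both temperatures fixed, Eq.~(\ref{fixed}) is only a lower bound, and it neither confirms nor excludes $\alpha\approx0.2$ in that limit. The constants have not been optimized and are poor at large $K$. We do not know whether the logarithm in Eq.~(\ref{main}) can be removed at fixed $\xi$, or whether $\alpha=1$ persists for gentle cold gradients. The proofs also rely on the invaded region having a uniform pressure, so finite viscosity ratios need a different argument. The contrast between Theorems 1 and 3 could be tested with two heated micromodels made of the same channels, arranged at random in one and as a herringbone in the other.

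\end{document}
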